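# Ion-ion dynamic structure factor and acoustic modes of two-temperature warm dense aluminum during heating and relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ion-ion dynamic structure factor of warm dense matter with hot electrons is derived for a state in which both temperatures change with time. For ions subject to electronic friction and an arbitrary many-body potential, we solve the equations of fluctuating two-temperature hydrodynamics in closed form, with an error bound. The quasi-equilibrium spectrum given by simulations at fixed temperatures is recovered as a limiting case. In general the Rayleigh and Brillouin lines have separate temperatures, which obey explicit rate equations. Long-wavelength acoustic modes lag behind the heating and can become colder than both the ions and the electrons, whereas theories with fixed temperatures give a deviation of the opposite sign. The hardening caused by a short pulse also makes the static structure factor oscillate, so that the speed of sound can be measured without energy resolution. Estimates are presented for aluminum with ions at 1 eV and electrons at 10 eV.

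## I. INTRODUCTION

A short laser pulse deposits its energy in the electrons of a metal. The warm dense matter (WDM) so produced has an electron temperature $T_e$ above the ion temperature $T_i$, and it relaxes while it is being probed. The ion-ion dynamic structure factor (DSF) $S(k,\omega)$ describes the ion motion in this two-temperature ($2T$) state. Its acoustic lines give the speed of sound, and inelastic x-ray scattering is being developed to use them as a thermometer [1].

Harbour *et al.* [2] computed the $2T$ DSF of aluminum by molecular dynamics (MD) with neutral-pseudoatom pair potentials. They found that the speed of sound rises by 43% when $T_e$ goes from 1 to 10 eV at $T_i=1$ eV. Both temperatures were held fixed. This quasi-equilibrium treatment was justified by noting that the van Hove function decays before the temperatures equilibrate.

Other treatments also take the temperatures as parameters. Neural-network potentials have carried *ab initio* calculations for equilibrium aluminum into the hydrodynamic limit [3], and electronic friction has been added to MD [4]. Coupled-mode theory [5], nonequilibrium Green's functions in the local approximation [6], and the theory of weakly coupled collisional plasmas [7] all allow $T_e\neq T_i$. In these stationary descriptions, an acoustic mode in contact with both species takes a temperature between $T_i$ and $T_e$.

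The lifetime of a sound wave, however, grows as $k^{-2}$, so long waves remember the earlier state of the sample. Related effects are known elsewhere. Phonons in laser-heated crystals are not thermal [8], and a sudden change of stiffness makes density fluctuations oscillate in crystals and cold gases [9]. Driven granular fluids have long-range correlations [10]. Fluctuations in an expanding fluid obey hydro-kinetic equations [11], and we borrow the averaging method behind those equations.

In the present work we obtain the DSF of the evolving $2T$ fluid, at any ion coupling strength, including electron-ion energy exchange, electronic friction and electron heat conduction. The main result is given by Eqs. (12)–(14). It contains the small-$k$ spectrum of Ref. [2] and determines when that spectrum applies. Linear fluctuating hydrodynamics is our physical assumption, and the error bound concerns the solution of its equations. No simulations are reported.

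## II. METHODS

### A. Ion dynamics with electronic friction

We set $k_B=1$ and consider $N$ ions of mass $M$ at density $n=1/v$. Their coordinates $\mathbf R$ obey the Langevin equation derived in Ref. [12],

$$
M\ddot{\mathbf R}=-\nabla U(\mathbf R;T_e)-M\zeta\dot{\mathbf R}+\boldsymbol\xi,\qquad
\langle\boldsymbol\xi(t)\boldsymbol\xi(t')^T\rangle=2MT_e\,\zeta\,\delta(t-t'). \tag{1}
$$

Here $U$ is the electronic free energy at fixed ion positions, including the ion-ion repulsion, and $\zeta(\mathbf R;T_e)$ is the friction tensor. The simulations of Ref. [2] correspond to a pairwise $U$, $\zeta=0$ and an ion thermostat.

For Maxwellian ions, Itô's formula gives the power delivered by the last two forces. Its mean is $Ng(T_e-T_i)$, with $g=\langle\mathrm{Tr}\,\zeta\rangle/N$, and its white noise has intensity $2NgT_eT_i$. The usual coupling factor is $G=ng$. The same forces damp a longitudinal velocity wave at the rate

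$$
\lambda_f(k)=N^{-1}\Big\langle\sum_{a,b}\hat{\mathbf k}\cdot\zeta_{ab}\cdot\hat{\mathbf k}\;e^{i\mathbf k\cdot(\mathbf R_a-\mathbf R_b)}\Big\rangle
$$

and drive it with noise of intensity $2\lambda_fT_e/M$. The two noises are uncorrelated, because their product is odd in the velocities.

The elements of $\zeta$ sum to zero by momentum conservation [13], so $\lambda_f\to0$ as $k\to0$. The slow response of the electrons through heat conduction is kept out of $\zeta$ and is described by a local field $T_e$.

### B. Equation of state

With $K$ the ion kinetic energy, the $2T$ free energy per ion is [14]

$$
f(v,T_i,T_e)=-\frac{T_i}{N}\ln\int\frac{d\mathbf R\,d\mathbf P}{N!\,(2\pi\hbar)^{3N}}\,e^{-(K+U)/T_i}. \tag{2}
$$

Since $-\partial U/\partial T_e$ is the electron entropy, $df=-p\,dv-s_i\,dT_i-s_e\,dT_e$.

Let $\nu=\delta n/n$, $\sigma=\delta s_i$ and $\theta=\delta T_e$. The six second derivatives of $f+T_is_i$ with respect to $(v,s_i,T_e)$ define the coefficients in

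$$
\begin{aligned}
v\,\delta p&=Mc^2\nu+\Gamma T_i\sigma+b_p\theta,\\
\delta T_i&=\Gamma T_i\nu+(T_i/C)\sigma+b_T\theta,\\
\delta s_e&=-b_p\nu-b_T\sigma+(C_e/T_e)\theta .
\end{aligned}\tag{3}
$$

Thus $c$ is the speed of sound for adiabatic ions and isothermal electrons. The heat capacities per ion are $C$ and $C_e$, and $\Gamma$ is the ionic Grüneisen parameter. We also define

$$
\frac1\gamma=1-\frac{\Gamma^2CT_i}{Mc^2},\qquad C_p=\gamma C,\qquad a=\frac{\Gamma T_i}{Mc^2},\qquad \alpha=\Gamma\sqrt{\frac{C_pT_i}{Mc^2}}, \tag{4}
$$

so that $\alpha^2=\gamma-1$.

### C. Dynamic structure factor

The background is uniform and at rest. If $P_L$ is the laser power absorbed per ion, then

$$
T_i\dot s_i=g(T_e-T_i),\qquad T_e\dot s_e=P_L-g(T_e-T_i). \tag{5}
$$

We take scalar fluctuations proportional to $\sqrt{2/N}\cos kx$ and the velocity $u$ proportional to $\sqrt{2/N}\sin kx$. The intermediate scattering function is then $F(k;t,t')=\langle\nu(t)\nu(t')\rangle$, and $S(k,t)=F(k;t,t)$.

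We assume local equilibrium within each species. This requires wavelengths longer than the interionic distance and the electron mean free path, and heating that is slow compared with the ionic correlation time. Fluctuating hydrodynamics [15] then gives

$$
\begin{aligned}
\dot\nu&=-ku,\\
\dot u&=kv\,\delta p/M-(D_Lk^2+\lambda_f)u+\xi_u,\\
\dot\sigma&=-(v\kappa_ik^2/T_i)\,\delta T_i+\delta\big[g(T_e/T_i-1)\big]+\xi_i,\\
\delta\dot s_e&=-(v\kappa_ek^2/T_e)\,\theta+\delta\big[(P_L-g(T_e-T_i))/T_e\big]+\xi_e .
\end{aligned}\tag{6}
$$

Here $D_L$ is the longitudinal kinematic viscosity of the ions, and $\kappa_i,\kappa_e$ are the thermal conductivities. The noises $\xi_u,\xi_i,\xi_e$ have the respective intensities

$$
2(D_Lk^2T_i+\lambda_fT_e)/M,\qquad 2v\kappa_ik^2+2gT_e/T_i,\qquad 2v\kappa_ek^2+2gT_i/T_e .
$$

The only correlation among them is between the two exchange terms, which are proportional to $g$.

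It is convenient to use the variables

$$
x=\Big(\sqrt M c\,(\nu+a\sigma),\ \sqrt M u,\ \sqrt{T_i/C_p}\,\sigma,\ \sqrt{C_e/T_e}\,\theta\Big). \tag{7}
$$

Then $\nu=(x_1-\alpha x_3)/(\sqrt Mc)$ and $\delta T_i=\ell\cdot x$, where

$$
\ell=\big(\alpha\sqrt{T_i/C_p},\,0,\,\sqrt{T_i/C_p},\,b_T\sqrt{T_e/C_e}\big).
$$

We write $D_T=v\kappa_i/C_p$ and $D_e=v\kappa_e/C_e$, and introduce the rates

$$
\Omega=ck,\qquad \Omega_e=kb_p\sqrt{T_e/MC_e},\qquad \mu=D_Lk^2,\qquad \Lambda=D_ek^2 .
$$

Let $r$ be the rate at which the background evolves. Our conditions are the following.

1. The time interval has length $O(1/r)$, and the coefficients are smooth functions of $rt$ on it.
2. The thermodynamic coefficients are bounded. The quantities $T_i,T_e,c,C,C_p,C_e$ are bounded away from zero, and $D_T$ is comparable to $D_L$.
3. The rates $g$ and $P_L/T_e$, their derivatives with respect to the state, $\lambda_f$, and $c^2/D_e$ are all $O(r)$.
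4. The initial covariance of $x$ is bounded, and $\epsilon=(r+\mu)/\Omega$ is small.

The constants implied by $O(\cdot)$ depend only on these bounds, and errors in temperatures are in units of $T_i(0)$. The ratio $\mu/r$ is arbitrary.

Inserting Eqs. (3) and (7) into Eq. (6) gives, with unit vectors $e_j$,

$$
\dot x=[\mathcal J-\mathcal D_i-\mathcal D_e+O(r)]x+\text{noise},\qquad
\mathcal D_i=\mu e_2e_2^T+\frac{v\kappa_ik^2}{T_i}\ell\ell^T,\qquad \mathcal D_e=\Lambda e_4e_4^T. \tag{8}
$$

The matrix $\mathcal J$ is antisymmetric, with independent nonzero entries $\mathcal J_{21}=\Omega$ and $\mathcal J_{24}=\Omega_e$. The noise matrix is $2T_i\mathcal D_i+2T_e\mathcal D_e+O(r)$.

For $X=(x_1,x_2,x_3)$, the $3\times3$ blocks of the drift and noise matrices are

$$
A_0=\begin{pmatrix}r_B-\alpha^2h&-\Omega&-\alpha h+O(r)\\ \Omega&-\mu-\lambda_f&0\\ -\alpha h+O(r)&0&r_R/2-h\end{pmatrix},\qquad
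N_0=2\begin{pmatrix}\alpha^2hT_i&0&\alpha hT_i\\0&\mu T_i+\lambda_fT_e&0\\ \alpha hT_i&0&hT_i\end{pmatrix}, \tag{9}
$$

where

$$
h=D_Tk^2+\frac{gT_e}{C_pT_i},\qquad
r_B=\frac{\dot c}{c}+\frac{\Gamma g_n(T_e-T_i)}{Mc^2},\qquad
r_R=\frac{d}{dt}\ln\frac{T_i}{C_p}+2g_s\Big(\frac{T_e}{T_i}-1\Big). \tag{10}
$$

Here $g_n=n(\partial g/\partial n)_{s_i,T_e}$ and $g_s=(\partial g/\partial s_i)_{p,T_e}$. The term in $g_n$ is the thermoacoustic gain known from weakly ionized gases [16].

## III. RESULTS

### A. General solution

#### 1. Intermediate scattering function

Define the rates

$$
\begin{gathered}
\lambda_\kappa=\frac{\Omega_e^2}{\Lambda}=\frac{nb_p^2T_e}{M\kappa_e},\qquad \lambda_e=\lambda_f+\lambda_\kappa,\qquad \lambda_i=\mu+(\gamma-1)h,\\
w_B=\lambda_i+\lambda_e-r_B,\qquad w_R=2h-r_R .
\end{gathered}\tag{11}
$$

The rate $\lambda_\kappa$ is the $k$-independent damping of sound by electron heat conduction, familiar from collisional plasmas [17].

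The covariance of $X$ is specified by a Brillouin temperature, a Rayleigh temperature and two complex amplitudes:

$$
T_B=\tfrac12\langle x_1^2+x_2^2\rangle,\quad T_R=\langle x_3^2\rangle,\quad Y=\tfrac12\langle(x_1+ix_2)^2\rangle,\quad Z=\langle(x_1+ix_2)x_3\rangle .
$$

Starting from their initial values, let these quantities evolve according to

$$
\begin{aligned}
\dot T_B&=-\lambda_i(T_B-T_i)-\lambda_e(T_B-T_e)+r_BT_B, &\dot Y&=(2i\Omega-w_B)Y,\\
\dot T_R&=-2h(T_R-T_i)+r_RT_R, &\dot Z&=\big[i\Omega-\tfrac12(w_B+w_R)\big]Z .
\end{aligned}\tag{12}
$$

Each equation is scalar and linear, and is solved by quadrature. Let $\phi$, $W_B$ and $W_R$ be the integrals of $\Omega$, $w_B$ and $w_R$ from $t'$ to $t\ge t'$. Our main result is

$$
\begin{aligned}
Mc(t)c(t')\,F(k;t,t')={}&e^{-W_B/2}\,\mathrm{Re}\big[e^{i\phi}(T_B+Y-\alpha Z)_{t'}\big]\\
&+\alpha(t)\,e^{-W_R/2}\,(\alpha T_R-\mathrm{Re}\,Z)_{t'}+O(\epsilon).
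\end{aligned}\tag{13}
$$

Equal-time quantities are more accurate. The exact covariance of $X$ differs from the solution of Eq. (12) by

$$
O(r/\Omega+\epsilon\Delta_0),\qquad \Delta_0=\|\langle XX^T\rangle_{t=0}-T_i(0)\mathbb 1\|. \tag{14}
$$

The departure from quasi-equilibrium found below is of order $r/(r+\mu)+\Delta_0$. The error is smaller than this by a factor $\epsilon$, even where the departure is itself small.

#### 2. Derivation

*Boundedness.* Put $B(t)=B_0e^{K_0rt}$, where $B_0$ exceeds both temperatures at all times and the norm of the initial covariance. By Eq. (8), the matrix $B\mathbb 1-\langle xx^T\rangle$ obeys a Lyapunov equation with source

$$
K_0rB\mathbb 1+2(B-T_i)\mathcal D_i+2(B-T_e)\mathcal D_e+O(rB).
$$

This source is positive semidefinite for a large enough constant $K_0$. Hence $\langle xx^T\rangle\le B\mathbb 1=O(1)$.

*Elimination of the electron temperature.* Let $\Sigma=\langle XX^T\rangle$, $m=\langle Xx_4\rangle$ and $y=\langle x_4^2\rangle$. Equation (8) gives

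$$
\begin{aligned}
\dot\Sigma&=A_0\Sigma+\Sigma A_0^T+N_0+\Omega_e(e_2m^T+me_2^T)+O(\epsilon\Omega|m|),\\
\dot m&=-\Lambda m+A_0m+\Omega_e(y\mathbb 1-\Sigma)e_2+O(\epsilon\Omega),\\
\dot y&=-2\Lambda(y-T_e)+O(\Omega).
\end{aligned}\tag{15}
$$

Condition 3 implies $\Omega/\Lambda=O(r/\Omega)$. The last two equations therefore show that $m$ and $y-T_e$ are $O(\eta)$, where $\eta(t)=r/\Omega+e^{-\Lambda_0t}$ and $\Lambda_0=\min\Lambda$. It follows that

$$
\dot m=-\Lambda m+\Omega_e(T_e\mathbb 1-\Sigma)e_2+O\big(\Omega(\epsilon+\eta)\big).
$$

Now set $\Sigma'=\Sigma+(\Omega_e/\Lambda)(e_2m^T+me_2^T)$, which differs from $\Sigma$ by $O(r/\Omega)$. The terms $\Omega_em$ cancel in its derivative, leaving

$$
\dot\Sigma'=A\Sigma'+\Sigma'A^T+N_1+O(\epsilon\Omega\eta),\qquad
A=A_0-\lambda_\kappa e_2e_2^T,\quad N_1=N_0+2\lambda_\kappa T_e\,e_2e_2^T. \tag{16}
$$

Electron conduction thus acts on the ions as a Langevin friction at temperature $T_e$.

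For $t>t'$, the bounded vector $V=\langle x(t)\nu(t')\rangle$ obeys Eq. (8) without noise, so $V_4=O(\eta(t-t'))$. The same cancellation shows that $V'=(V_1,V_2,V_3)+(\Omega_e/\Lambda)V_4e_2$ satisfies $\dot V'=AV'+O(\epsilon\Omega\,\eta(t-t'))$.

*Propagator.* Use the unitary basis $(z,\bar z,x_3)$ with $z=(x_1+ix_2)/\sqrt2$. In this basis $A=i\Omega J+H$, where $J=\mathrm{diag}(1,-1,0)$, $H=O(\epsilon\Omega)$ and $\dot H=O(r\epsilon\Omega)$. By Eqs. (9) and (16), the diagonal part of $H$ is

$$
H_d=-\tfrac12\,\mathrm{diag}(w_B,w_B,w_R).
$$

Let $\Phi$ be the propagator of $A$, and $\Phi_0$ that of $i\Omega J+H_d$. There is a constant $\vartheta>0$ with $w_B,w_R\ge4\vartheta\mu-O(r)$. Since $rt=O(1)$, we have $\|\Phi_0(t,s)\|=O(e^{-2\vartheta\mu\tau})$, where $\tau=t-s$. In such estimates $\mu$ may be taken at $t=0$.

Define $Q_{jl}=iH_{jl}/[\Omega(J_j-J_l)]$ for $j\ne l$, and $Q_{jj}=0$. Then $Q=O(\epsilon)$, $\dot Q=O(r\epsilon)$ and $i\Omega[J,Q]=H_d-H$. The change of variables by $\mathbb 1+Q$ therefore turns the generator into $i\Omega J+H_d+O(\epsilon(r+\mu))$.

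By Gronwall's inequality, the last term changes the propagator by at most a constant times $e^{-2\vartheta\mu\tau}(e^{O(\epsilon(r+\mu)\tau)}-1)$. For small $\epsilon$ this yields

$$
\Phi(t,s)=\Phi_0(t,s)+O(\epsilon e^{-\vartheta\mu\tau}),\qquad \int_0^te^{-\vartheta\mu\tau}d\tau=O\Big(\frac1{r+\mu}\Big). \tag{17}
$$

*Averaging.* The deviation $\Delta=\Sigma'-T_i\mathbb 1$ is given by

$$
\Delta(t)=\Phi(t,0)\Delta(0)\Phi(t,0)^\dagger+\int_0^t\Phi(t,s)\,[R+O(\epsilon\Omega\eta)]\,\Phi(t,s)^\dagger ds, \tag{18}
$$

with $R=T_i(A+A^T)+N_1-\dot T_i\mathbb 1$. The terms in $\Omega$, $\mu$ and $h$ cancel in $R$ by Eq. (9). Hence $R=O(r)$ and $\dot R=O(r^2)$.

We simplify Eq. (18) in three steps, using Eq. (17) in each.

- The remainder $O(\epsilon\Omega\eta)$ contributes $O(\epsilon r/(r+\mu)+\epsilon\Omega/\Lambda_0)=O(r/\Omega)$.
- Replacing $\Phi$ by $\Phi_0$ costs $O(\epsilon\Delta_0+r/\Omega)$.
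- Each off-diagonal element of the remaining integral has a phase rotating at $\pm\Omega$ or $\pm2\Omega$. Its amplitude is $O(re^{-\vartheta\mu\tau})$, with derivative $O(r(r+\mu)e^{-\vartheta\mu\tau})$. One integration by parts bounds it by $O(r/\Omega)$.

What remains is the free decay of the off-diagonal elements, which gives the equations for $Y$ and $Z$. The diagonal elements relax at the rates $w_B$ and $w_R$, with sources

$$
R_B=\lambda_e(T_e-T_i)-\dot T_i+r_BT_i,\qquad R_R=r_RT_i-\dot T_i. \tag{19}
$$

These are the equations for $T_B-T_i$ and $T_R-T_i$ implied by Eq. (12). This proves Eq. (14).

The same estimates give $(V_1,V_2,V_3)(t)=\Phi_0(t,t')(V_1,V_2,V_3)(t')+O(\epsilon)$. At time $t'$,

$$
\sqrt Mc\,\langle(x_1+ix_2)\nu\rangle=T_B+Y-\alpha Z,\qquad \sqrt Mc\,\langle x_3\nu\rangle=\mathrm{Re}\,Z-\alpha T_R .
$$

Inserting these values and using $\nu=(x_1-\alpha x_3)/(\sqrt Mc)$ proves Eq. (13).

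### B. Static properties

Consider a fluid in equilibrium at $T_0$, whose coefficients carry the subscript 0. Its covariance is $\langle xx^T\rangle=T_0\mathbb 1$. Let the pulse be short compared with $1/\Omega$ and $1/r$, but long enough for the ions to respond adiabatically. It then leaves $\nu$, $u$ and $\sigma$ unchanged while altering the coefficients in Eq. (7).

Because $\nu+a\sigma=(\nu+a_0\sigma)+(a-a_0)\sigma$, the state just after the pulse has

$$
\begin{aligned}
Y(0)&=\frac{T_0}{2}\Big(\frac{c^2}{c_0^2}-1\Big)+\frac{Mc^2C_{p0}}{2}(a-a_0)^2, &T_B(0)&=T_0+Y(0),\\
Z(0)&=(a-a_0)\,C_{p0}\sqrt{Mc^2T_i/C_p}, &T_R(0)&=T_iC_{p0}/C_p .
\end{aligned}\tag{20}
$$

With $\phi$, $W_B$ and $W_R$ now integrated from 0 to $t$, the static structure factor is

$$
Mc^2S(k,t)=T_B+(\gamma-1)T_R+Y(0)e^{-W_B}\cos2\phi-2\alpha Z(0)e^{-(W_B+W_R)/2}\cos\phi . \tag{21}
$$

The quasi-equilibrium value of the right-hand side is $\gamma T_i$.

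The term in $\cos2\phi$ is the counterpart of the oscillations of Ref. [9]. The term in $\cos\phi$ is a beat between sound and the entropy mode of the fluid. Since $\phi=k\int c\,dt$, time-resolved small-angle diffraction measures the $2T$ speed of sound without resolving the acoustic lines.

The limit $k\to0$ at fixed $t$ lies outside condition 4, but it can be taken directly. The bound on $\langle xx^T\rangle$ holds for every hydrodynamic $k$, and $\dot\nu=-ku$, so $S(k,t)-S(k,0)\to0$. In this limit the compressibility sum rule returns the compressibility of the unheated fluid.

### C. Dynamical properties

Suppose the probe is long compared with $1/\Omega$, but short enough that the coefficients can be frozen. The terms in $Y$ and $Z$ then average out. Apart from instrumental broadening, Eq. (13) gives

$$
S(k,\omega;t)=\frac{1}{2\pi Mc^2}\left[\frac{(\gamma-1)T_R\,w_R}{\omega^2+w_R^2/4}+\frac{T_B}{2}\sum_\pm\frac{w_B}{(\omega\pm ck)^2+w_B^2/4}\right]. \tag{22}
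$$

The Landau-Placzek ratio becomes $(\gamma-1)T_R/T_B$.

The second frequency moment does not depend on freezing the coefficients. It equals $k^2\langle u^2\rangle=k^2(T_B-\mathrm{Re}\,Y)/M$. A thermometer based on this moment or on the Brillouin intensity therefore reads $T_B$.

#### 1. Quasi-equilibrium system

For a constant background with $g=\lambda_e=0$, the stationary solution is $T_B=T_R=T_i$. Equation (22) then reduces to the three-peak form used in Ref. [2], with $w_B=D_sk^2$ and $D_s=D_L+(\gamma-1)D_T$.

The peaks move at the speed $c$, while the sum rule gives the isothermal speed $c/\sqrt\gamma$. This standard distinction explains the sign of the systematic difference between the two speeds reported in Ref. [2]. Its largest value, 4.6%, corresponds to $\gamma\approx1.09$.

If the electronic damping is retained but the temperatures are treated as fixed and $r_B$ is dropped, Eq. (12) gives

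$$
T_B^{\rm stat}=\frac{\lambda_iT_i+\lambda_eT_e}{\lambda_i+\lambda_e}. \tag{23}
$$

This is the weighted mean characteristic of stationary theories. It exceeds $T_i$ whenever $T_e>T_i$.

#### 2. Relaxing system

Equation (23) omits the term $-\dot T_i$ in Eq. (19), which is of the same order in the electron-ion coupling as the term it keeps. From Eqs. (3) and (5), $\dot T_i=g(T_e-T_i)/C+b_T\dot T_e$. Therefore

$$
\frac{d}{dt}(T_B-T_i)=-w_B(T_B-T_i)-\frac gC(T_e-T_i)(1-q-\chi), \tag{24}
$$

where

$$
q(k)=\frac{C\lambda_e(k)}{g},\qquad \chi=\frac{C(r_BT_i-b_T\dot T_e)}{g(T_e-T_i)} .
$$

The number $q$ compares the direct heating of a sound wave with the heating of the ion fluid. After the pulse, $\chi$ depends only on the state. In a simple metal its terms are expected to be of order $T_i/Mc^2$ or $T_i/E_F$, with $E_F$ the Fermi energy.

While $q+\chi<1$ and $T_e>T_i$, the source in Eq. (24) is negative. Once any initial excess has been lost,

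$$
T_B<T_i<T_e .
$$

The acoustic modes are then colder than both species, and Eq. (23) has the wrong sign for the deviation.

The central line behaves differently. Its source is $R_R=2g_s(T_e-T_i)-T_i\dot C_p/C_p$, in which $\dot T_i$ has canceled. For constant $g$ and $C_p$, the value $T_R=T_i$ is preserved at every $k$ in the range of Eq. (12).

The size of $q$ can be found in a Drude model with a constant collision time $\tau_e$ and $\bar Z$ free electrons of mass $m_e$ per ion. Let $c_e$ be the heat capacity per electron and $L$ the dimensionless Lorenz number. Then

$$
b_p=\tfrac23\bar Zc_e,\qquad \kappa_e=L\bar ZnT_e\tau_e/m_e,\qquad g=3\bar Zm_e/(M\tau_e).
$$

Since $\lambda_f\to0$ at small $k$, Eq. (11) gives

$$
q(0)=\frac{4C}{27}\frac{c_e^2}{L}\le\frac{2C}{15}. \tag{25}
$$

The inequality uses the ideal Fermi gas bounds $c_e\le3/2$ and $L\ge5/2$. The masses, the charge and the collision time have all canceled. For $C\le3$, the electrons in this model heat long sound waves at no more than 40% of the rate at which they heat the ions. Thus $q+\chi<1$ at small $k$ whenever $\chi<0.6$.

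For $w_B\gg r$, and after the transient, Eq. (24) gives $T_B-T_i\simeq R_B/w_B$. This deviation grows as $k^{-2}$ toward small $k$. The quasi-equilibrium Brillouin intensity therefore requires, barring accidental cancellations,

$$
D_sk^2t\gg1\qquad\text{and}\qquad k\gg k_*=\sqrt{\dot T_i/(D_sT_i)} . \tag{26}
$$

These conditions replace the van Hove criterion of Ref. [2]. There are only $k_*^3/(6\pi^2n)$ longitudinal modes per ion below $k_*$. They scarcely affect the van Hove function or the equation of state, but they govern small-angle scattering.

### D. Aluminum

We take aluminum at 2.7 g/cm$^3$ with $\bar Z=3$ and $T_0=1$ eV, heated to $T_e=10$ eV. We neglect the change of $T_i$ during the pulse and the small term $(a-a_0)^2$.

The ratio $c/c_0=1.43$ of Ref. [2] gives $Y(0)=0.52\,T_0$ in Eq. (20). The Brillouin intensity thus starts at 1.5 times its quasi-equilibrium value, and $S(k)$ at about twice that value. The acoustic part of $S(k,t)$ oscillates with an initial depth $(c^2-c_0^2)/(c^2+c_0^2)=0.34$. These three numbers do not depend on $G$.

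For the subsequent evolution we use the following inputs.

- The coupling is $G=5\times10^{17}$ W m$^{-3}$K$^{-1}$, or $g=0.60$ ps$^{-1}$. This extrapolates first-principles values of $(4.6\text{–}5.6)\times10^{17}$ obtained at $T_i=0.1$ eV and $T_e\le2$ eV [18].
- The ideal Fermi gas at 10 eV has $c_e\approx1.38$, $L\approx2.6$ and pressure $p_e\approx35\,n$ eV.
- We assume the representative values $C=2.4$, $\gamma=1.09$, $D_s=1$ nm$^2$/ps and $c=10$ km/s.

The Drude model gives $\tau_e=0.3$ fs and $q(0)=0.26$. For $\lambda_f$ we use the electron viscosity [19], $\lambda_f=4p_e\tau_ek^2/(3Mn)$. With $k$ in nm$^{-1}$ and rates in ps$^{-1}$, this yields $\lambda_e=0.065+0.05k^2$ and $\lambda_i=0.2+k^2$.

Holding these coefficients constant and setting $r_B=\chi=0$, Eq. (24) integrates to

$$
T_B-T_i=Y(0)e^{-w_Bt}-\Big(\frac gC-\lambda_e\Big)(T_e-T_i)_{t=0}\,\frac{e^{-t/\tau_{ei}}-e^{-w_Bt}}{w_B-1/\tau_{ei}}, \tag{27}
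$$

where $1/\tau_{ei}=g(1/C+1/C_e)=0.40$ ps$^{-1}$.

**Table I.** The ratio $T_B/T_i$ from Eq. (27), with the stationary prediction of Eq. (23) in parentheses. The quasi-equilibrium value is 1.

| $t$ (ps) | $T_i$ (eV) | $k=0.5$ nm$^{-1}$ | $k=1.0$ nm$^{-1}$ | $k=1.4$ nm$^{-1}$ |
|---|---|---|---|---|
| 0 | 1.0 | 1.52 | 1.52 | 1.52 |
| 1 | 2.9 | 0.77 (1.31) | 0.86 (1.18) | 0.94 (1.15) |
| 2 | 4.1 | 0.74 (1.14) | 0.89 (1.09) | 0.96 (1.07) |

Initially $\epsilon$ is 0.3–0.5 for these wavevectors, so the table indicates only the sign and approximate size of the effect.

The initial crossover is $k_*\approx1.5$ nm$^{-1}$, close to the smallest wavevector, 1.4 nm$^{-1}$, of the simulation cell of Ref. [2]. If $G$ were a hundred times smaller, as the relaxation time adopted in that work implies, $k_*$ would be ten times smaller. The transient following the pulse would remain.

## IV. CONCLUSION

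We have obtained the hydrodynamic ion-ion DSF of $2T$ matter for a general heating history, with an error bound. Its inputs are the equation of state and the transport and friction coefficients, all of which can be computed at fixed temperatures. Existing quasi-equilibrium methods can therefore supply the coefficients for the spectrum of the evolving sample.

The quasi-equilibrium spectrum is recovered under the conditions of Eq. (26). At longer wavelengths, the acoustic modes are first heated by the hardening of the fluid. They then lag behind the ions, and fall below both temperatures when $q+\chi<1$. The same hardening produces oscillations of $S(k,t)$ that give the speed of sound directly.

The theory does not extend beyond the hydrodynamic range, and the values for aluminum are estimates. Equations (21) and (24) can be tested by integrating Eq. (1) in a large cell with a momentum-conserving friction and no ion thermostat. In such a test the electron temperature is uniform, so that $\lambda_\kappa=0$.
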